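\documentclass[aps,prd,twocolumn,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Mass shedding and the last stable orbit of strange quark star binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically how the inspiral of an irrotational strange star ends, in General Relativity without conformal flatness. For any mass ratio, any companion and any self-bound equation of state, we prove that a convex star with subsonic internal flow cannot reach the mass-shedding limit at finite spacetime curvature. The mass-shedding indicator obeys $\chi\ge c\exp(-C{\cal K}/\rho_0)$, where $\rho_0$ is the surface density and ${\cal K}$ bounds the tidal tensor. In contrast, the tidal tensor of a neutron star stays finite at a cusp. For a small mass ratio $q$ we derive the binding energy through relative order $q^{2/3}$, exactly in the field of the companion and in the tidal deformation. We prove that it has a turning point before the Roche limit, with $\chi>1/3$. The innermost stable circular orbit (ISCO) is then an orbital instability, and its frequency is fixed to $4\%$ by $\rho_0$ and the mass of the companion. For MIT bag models and a $1.35M_\odot$ companion the gravitational wave frequency at the ISCO is $0.69$--$0.91$ kHz, well below the equal-mass values.
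\end{abstract}

\maketitle

\section{Introduction}

The gravitational wave (GW) signal of a compact binary falls off at a frequency that depends on the equation of state (EOS) of dense matter. The inspiral can be cut short by an orbital instability or by mass shedding from one of the stars. Which of these occurs may help to separate strange quark stars from neutron stars.

Gondek-Rosi\'nska and Limousin \cite{GL08}, extending Ref.~\cite{LGG05}, computed irrotational strange star binaries of equal mass with a conformally flat spatial metric. All their MIT bag model sequences reached an orbital instability before mass shedding, at a GW frequency above 1.1 kHz for total masses above $2M_\odot$. Mergers have since been simulated in full General Relativity \cite{ZR21,Zhou22,Grippa25}. Gao et al.\ \cite{Gao26} reached subsolar masses and mass ratios down to $q=2/3$, and again found strange stars to become unstable where neutron stars shed mass. This evidence is numerical and covers a finite set of models.

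Three other lines of work bear on the question. (i) Lai, Rasio and Shapiro \cite{LRS93,LRS94} found that the instability precedes the Roche limit for Newtonian ellipsoids. Uryu and Eriguchi \cite{UE98} confirmed this numerically for incompressible stars of unrestricted shape. (ii) Taniguchi and Nakamura \cite{TN96} added a pseudo-Newtonian potential. (iii) Fishbone \cite{Fish73}, Shibata \cite{Shib96} and later authors \cite{WL00,SS24} computed the relativistic Roche limit of ellipsoids. They kept the orbit geodesic, which leaves out the tidal orbital instability.

In this article we obtain two analytic results in General Relativity. The first excludes mass shedding at finite curvature for every mass ratio and compactness. The second establishes the orbital instability, and locates it, at small mass ratio. To our knowledge both are new. We do not prove that a turning point exists at comparable masses. There that statement still rests on numerical work.

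Sec.~II describes the EOS, and Sec.~III gives the assumptions and equations. Sec.~IV defines the end points of a sequence. Sec.~V treats arbitrary mass ratios and Sec.~VI small ones. Sec.~VII summarizes the results. We set $G=c=1$; the letters $c$ and $C$ below denote positive constants.

\section{Equations of state and stellar models}

We consider bare stars of cold self-bound matter, so that $p\ge0$ and $\rho\ge\rho_0>0$, with $\rho=\rho_0$ at $p=0$. The pseudoenthalpy
\begin{equation}
H=\int_0^p\frac{dp}{\rho+p}
\end{equation}
vanishes at the surface. In terms of the sound speed $c_s$ we write $\kappa=c_s^{-2}\ge1$. We require only that $\kappa$ and $\kappa'=d\kappa/dH$ be bounded.

This class contains the linear EOS $p=a(\rho-\rho_0)$, which represents both the MIT bag model and the model of Dey et al.\ \cite{Dey98,Zdunik00}. Table~\ref{tab} lists $\rho_0$ for the four models of Ref.~\cite{GL08}.

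\section{Assumptions and methods}

\subsection{Assumptions}

The star is an irrotational perfect fluid with 4-velocity $u^a$, and the metric satisfies all ten Einstein equations. Both are invariant under a helical Killing vector $\ell^a$, timelike near the star. We put $N^2=-\ell_a\ell^a$. The speed of the fluid relative to the co-orbiting observers is $v$, with Lorentz factor $\Gamma$.

We use coordinates $(t,x^i)$ with $\ell=\partial_t$. A family of configurations is called \emph{regular} if the following hold with uniform constants.

(R1) The star occupies a convex coordinate domain ${\cal S}$ of diameter at most $L$, which contains a ball of radius $R_0$ about the stellar centre.

(R2) Within a distance $R_0$ of ${\cal S}$, $N$ is bounded away from zero. The metric and its inverse are bounded in $C^{1,\gamma}$ for some $0<\gamma<1$, and are smooth off the stellar surface.

(R3) The fluid is smooth inside ${\cal S}$. Up to the surface, $H$ is bounded in the Lipschitz norm and $u^a$ in $C^\gamma$. The ratio $v/c_s$ is bounded by a constant less than one.

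These conditions allow cusps and edges. They bound neither the velocity gradients nor the second derivatives of the metric. The smoothness in (R2) is what elliptic theory gives for a bounded source of any shape. The last condition in (R3) is mild for quark matter, where $c_s>0.5$ while $v$ is of the order of the orbital frequency times the stellar radius.

\subsection{Equations to be solved}

Let a dot denote $u^a\nabla_a$, and let $D_a$ be the gradient projected orthogonally to $u^a$. The Euler and continuity equations give $\dot u_a=-D_aH$ and the expansion $\theta=-\kappa\dot H$. Hence
\begin{align*}
\nabla_a\dot u^a&=-\Box H-\ddot H+\kappa\dot H^2,\\
\ddot H&=u^au^b\nabla_a\nabla_bH-D_aHD^aH .
\end{align*}
We insert these in the Raychaudhuri equation
\[
\dot\theta=-\tfrac13\theta^2-\sigma_{ab}\sigma^{ab}+\nabla_a\dot u^a-4\pi(\rho+3p),
\]
where $\sigma_{ab}$ is the shear. With ${\cal G}^{ab}=g^{ab}-(\kappa-1)u^au^b$ the result is
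\begin{align}
{\cal G}^{ab}\nabla_a\nabla_bH={}&-4\pi(\rho+3p)-\sigma_{ab}\sigma^{ab}\nonumber\\
&-(\kappa-1)D_aHD^aH\nonumber\\
&+\left(\kappa'+\kappa-\tfrac13\kappa^2\right)\dot H^2 .\label{eH}
\end{align}

On functions independent of $t$, the operator ${\cal L}={\cal G}^{ab}\nabla_a\nabla_b$ has principal part ${\cal G}^{ij}\partial_i\partial_j$. The eigenvalues of ${\cal G}^{ij}$ relative to $g^{ij}$ are $1$, $1$ and $\Gamma^2(1-\kappa v^2)$. So ${\cal L}$ is uniformly elliptic, with bounded coefficients.

The last term of Eq.~(\ref{eH}) is therefore at most $k\,{\cal G}^{ij}\partial_iH\partial_jH$ for some constant $k>0$. The function $h=(1-e^{-kH})/k$ then satisfies
\begin{equation}
{\cal L}h\le-S_0\equiv-4\pi\rho_0e^{-kH_{\max}},\qquad 0\le h\le H .\label{eh}
\end{equation}

For the gravitational field we use $U=N^2/2$. The Killing identity for $\nabla_a\nabla_b\ell_c$ gives
\begin{equation}
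\nabla_a\nabla_bU=N^2{\cal E}_{ab}-\nabla_a\ell_c\nabla_b\ell^c ,\label{eU}
\end{equation}
where ${\cal E}_{ab}=N^{-2}R_{acbd}\ell^c\ell^d$ is the tidal tensor of the co-orbiting observers. Its trace is
\begin{align}
\Box U&=f\,{\bf 1}_{\cal S}-\nabla_a\ell_b\nabla^a\ell^b,\label{eBox}\\
f&=4\pi N^2\left[2(\rho+p)\Gamma^2-\rho+p\right].\nonumber
\end{align}
At the surface $f\ge4\pi N^2\rho_0$. Self-binding thus enters twice, through $S_0$ and through the jump in the source of $U$.

\section{Evolutionary sequences}

An evolutionary sequence consists of circular binaries with fixed baryon numbers. Its energy $E$, angular momentum $J$ and orbital frequency $\Omega$ obey $dE=\Omega\,dJ$, and a minimum of $E$ marks the orbital instability \cite{FUS02}. The GW frequency is $f_{\rm GW}=\Omega/\pi$.

Mass shedding is monitored by the indicator \cite{TG03}
\begin{equation}
\chi=\frac{(\partial H/\partial r)_{\rm tip}}{(\partial H/\partial r)_{\rm pole}},
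\end{equation}
where the tip is the surface point facing the companion. It equals one for a sphere and zero at the mass-shedding limit. We reserve the name \emph{Roche limit} for a maximum of $\Omega$, beyond which the equilibria move back to lower frequency. The ISCO is the first of these three events.

\section{Results for binaries of arbitrary mass ratio}

\noindent{\bf Theorem 1.} \emph{In a regular family, let $P$ be a surface point and $\bm e$ the unit vector from $P$ towards the stellar centre. Suppose that $|{\cal E}_{ij}|\le{\cal K}$ within a distance $R_0$ of $P$. Then the surface has a tangent plane at $P$, and}
\begin{equation}
\liminf_{s\to0^+}\frac{H(P+s\bm e)}{s}\ge c\,e^{-C{\cal K}/\rho_0}.\label{main}
\end{equation}
\emph{The constants depend only on the EOS and on the bounds in (R1)--(R3). In particular $\chi\ge c\,e^{-C{\cal K}/\rho_0}$, with a different $c$.}

\medskip
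The last statement follows from Eq.~(\ref{main}) at the tip, since (R3) bounds the gradient at the pole. Nothing is assumed about the companion.

We first show that a bound on the tidal field limits how sharp the surface can be. We then show that such a surface supports a nonzero enthalpy gradient. The first step uses a projection on quadrupolar harmonics, a device known from free boundary problems \cite{ASW12}. The second is a quantitative Hopf lemma under a Dini condition, of the kind proved in Refs.~\cite{Saf08,TL24}; see also \cite{AN15}. Wu \cite{Wu99} used Hopf's lemma to fix the sign of the pressure gradient in irrotational water waves.

\subsection{The tidal field and the shape of the surface}

We put $P$ at the origin and make a linear change of coordinates so that $g^{ij}(P)=\delta^{ij}$. This preserves convexity and changes the constants by bounded factors. Let $\bm n$ be the inward unit normal of a supporting plane at $P$. Then $\bm n\cdot\bm x\ge0$ on ${\cal S}$, and $\bm n\cdot\bm e\ge R_0/L$.

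Write $\bm x=\bm y+z\bm e$ with $\bm y\perp\bm n$. Near $P$ the star is the region $z>\varphi(\bm y)$, where $\varphi$ is convex and $0\le\varphi\le L|\bm y|/R_0$. We choose a uniform radius $r_*$ so small that the graph over $|\bm y|<r_*$ lies in $|\bm x|<R_0/2$. We claim that
\begin{equation}
I\equiv\int_{|\bm y|<r_*}\frac{\varphi(\bm y)}{|\bm y|^3}\,d^2y\le\frac{C(1+{\cal K})}{\rho_0}.\label{dini}
\end{equation}

Eq.~(\ref{eU}) and (R2) give $|\partial_i\partial_jU|\le C(1+{\cal K})$. In terms of the flat Laplacian, Eq.~(\ref{eBox}) therefore reads
\begin{equation}
\Delta U=f(P)\,{\bf 1}_{\cal S}+{\rm const}+{\cal R},\label{flat}
\end{equation}
with $|{\cal R}|\le C(1+{\cal K})|\bm x|^\gamma$. Consider
\[
\Theta=\partial_{\bm e}\partial_{\bm n}\frac1{|\bm x|}=-\partial_{\bm e}\frac{\bm n\cdot\bm x}{|\bm x|^3}.
\]
This function is harmonic, homogeneous of degree $-3$, and has zero mean on spheres about $P$.

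We multiply Eq.~(\ref{flat}) by $\Theta$ and integrate over the shell $s<|\bm x|<R_0/2$. The constant drops out, and ${\cal R}$ contributes at most $C(1+{\cal K})$. On the left we subtract from $U$ its first-order Taylor polynomial at $P$ and use Green's identity. The remainder and its gradient are bounded by $C(1+{\cal K})|\bm x|^2$ and $C(1+{\cal K})|\bm x|$. The two boundary terms are thus also at most $C(1+{\cal K})$, and
\begin{equation}
\Big|\int_{{\cal S}\cap{\rm shell}}\Theta\,d^3x\Big|\le\frac{C(1+{\cal K})}{\rho_0}
\end{equation}
uniformly in $s$.

By the divergence theorem, this integral equals
\begin{equation}
\int_{\partial{\cal S}\cap{\rm shell}}\frac{(\bm n\cdot\bm x)(\bm e\cdot\bm\nu)}{|\bm x|^3}\,dS\label{surf}
\end{equation}
plus two spherical terms, each at most $4\pi$ in modulus. Here $\bm\nu$ is the inward normal. The inscribed ball about the centre $\bm x_c$ gives $\bm\nu\cdot(\bm x_c-\bm x)\ge R_0$. Hence $\bm e\cdot\bm\nu>0$ in the shell, and the integrand is nonnegative.

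On the graph of $\varphi$ we have $\bm n\cdot\bm x=(\bm n\cdot\bm e)\varphi$, $(\bm e\cdot\bm\nu)dS=(\bm n\cdot\bm e)d^2y$ and $|\bm x|\le C|\bm y|$. Letting $s\to0$ in (\ref{surf}) proves Eq.~(\ref{dini}).

We next pass to discrete scales. Fix a small uniform radius $r_0\le\min(1,r_*/3)$ and set
\[
r_j=2^{-j}r_0,\qquad t_j=\max_{|\bm y|\le2r_j}\varphi,\qquad s_j=t_j/r_j .
\]
By convexity $s_j$ is nonincreasing, and $t_j$ is attained on $|\bm y|=2r_j$. Also by convexity, $t_j$ is at most the mean of $\varphi$ over the disc of radius $r_j$ about that point. This gives
\[
s_j\le9\int_{r_j<|\bm y|<3r_j}\varphi\,|\bm y|^{-3}d^2y .
\]
Each point lies in at most two of these annuli, so
\begin{equation}
\sum_{j\ge0}s_j\le18I,\qquad s_j\le\frac{18I}{j+1}.\label{sum}
\end{equation}
In particular $s_j\to0$, which means that the surface has a tangent plane at $P$.

\subsection{The enthalpy gradient}

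In the coordinates $(\bm y,z)$, choose $\mu\le1$ such that the principal part of ${\cal L}$ has eigenvalues in $[\mu,1/\mu]$ and its first-order coefficient has norm at most $1/\mu$. Put $\eta=\mu^2/4$.

For $|\bm y_0|\le r_j$ define
\[
\tau=\frac{z-t_j}{\eta r_j},\qquad \psi_\pm=\tau(2-\tau)\pm\frac{|\bm y-\bm y_0|^2}{r_j^2}.
\]
The cylinder $|\bm y-\bm y_0|<r_j$, $0<\tau<2$ lies in ${\cal S}$. Differentiation shows that in it
\[
\mu\eta^2r_j^2\,{\cal L}\psi_+\le-2\mu^2+8\eta=0,\qquad {\cal L}\psi_-\ge-C/r_j^2 .
\]

Let $j_0=\lceil144I/\eta\rceil$, so that $s_j\le\eta/8$ for $j\ge j_0$. We prove by induction that
\begin{equation}
h\ge g_j(z-t_j)\quad\mbox{in }{\cal S}\cap\{|\bm y|\le r_j,\ z\le\eta r_j\},\label{ind}
\end{equation}
where $g_{j_0}=cS_0r_{j_0}$ and $g_{j+1}=g_j(1-4s_j/\eta)$. We take $c$ small enough that $g_{j_0}\le\mu S_0$. The inequality is trivial where $z\le t_j$.

For $j=j_0$, the function $\psi_-$ is nonpositive on the boundary of the cylinder. Eq.~(\ref{eh}) and the maximum principle give $h\ge c'S_0r_j^2\psi_-$ for a small $c'$. On the axis $\bm y=\bm y_0$ we have $\psi_-\ge\tau$ for $0\le\tau\le1$. This proves (\ref{ind}) for $j_0$.

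Assume (\ref{ind}) for $j$, and take the part $0<\tau<1$ of a cylinder at level $j+1$. It lies in the region where (\ref{ind}) holds. Consider there
\[
V=h-g_j(z-t_{j+1})+g_jt_j\psi_+ .
\]
It satisfies ${\cal L}V\le-S_0+g_j/\mu\le0$. On the base $V\ge0$, because $h\ge0$ and $\psi_+\ge0$. On the side and the top $V\ge0$, by (\ref{ind}) and $\psi_+\ge1$. Hence $V\ge0$ inside. On the axis $\psi_+\le2\tau$, which yields (\ref{ind}) for $j+1$.

Since $1-u\ge e^{-2u}$ for $0\le u\le1/2$, Eq.~(\ref{sum}) gives
\[
g_j\ge cS_0r_0\,2^{-j_0}e^{-144I/\eta}\ge c\,e^{-CI}
\]
for all $j\ge j_0$. At $\bm y=0$ and $\eta r_j/2\le z\le\eta r_j$, Eq.~(\ref{ind}) gives $H\ge h\ge\frac34g_jz$. These intervals cover all small $z$. Together with Eq.~(\ref{dini}), this proves Theorem 1.

Vorticity only adds $\omega_{ab}\omega^{ab}$ to the right side of Eq.~(\ref{eH}). The theorem therefore also holds for synchronized or spinning stars with $\omega_{ab}\omega^{ab}\le2\pi\rho_0$.

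\subsection{Comparison with neutron stars}

For a star with a polytropic envelope, $\rho$ goes to zero as a power of $H$. The source in Eq.~(\ref{eBox}) is then H\"older continuous across the surface. The Schauder estimates \cite{GT} bound the second derivatives of $U$, and hence ${\cal E}_{ij}$, whatever the shape of the star. A cusp on a neutron star leaves the tidal field finite.

For a strange star, Theorem 1 can be read as
\begin{equation}
{\cal K}\ge C^{-1}\rho_0\ln(c/\chi).
\end{equation}
The Ricci tensor is bounded, so the Weyl tensor must diverge if $\chi\to0$. Mass shedding therefore cannot end a regular sequence of bounded curvature. The forced divergence is only logarithmic, and the theorem does not exclude such a singular limit. Nor does it exclude contact of the two stars.

\section{Results for binaries of small mass ratio}

We now take a strange star of mass $m=qM$ orbiting a nonrotating companion of mass $M$. We let $q\to0$ with $M$ and the EOS fixed, and assume
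\begin{equation}
\pi\rho_0M^2\le0.04 .\label{cond}
\end{equation}
A companion of radius $R_2$ made of the same matter has $M\ge4\pi\rho_0R_2^3/3$. It satisfies (\ref{cond}) whenever $M/R_2\le0.37$. For the model SQSB60, neutron stars and black holes up to $4.2M_\odot$ also qualify. We write $x=(M\Omega)^{2/3}$.

\medskip
\noindent{\bf Theorem 2.} \emph{Through relative order $q^{2/3}$ the energy is given by Eq.~(\ref{energy}) below. For small $q$ it has the following properties.}

\emph{(a) The ellipsoidal equilibria form one smooth curve. On it $\Omega$ has a single stationary point, a nondegenerate maximum $\Omega_R$.}

\emph{(b) Starting from large separation, $E$ reaches a minimum before this Roche limit, with $\Omega_R-\Omega_{\rm ISCO}=O(q^{4/3})$.}

\emph{(c) At the minimum $\chi>1/3$ and}
\begin{equation}
\Omega^2=\zeta\pi\rho_0\frac{1-3x}{1-2x},\qquad0.0807<\zeta<0.0938 .\label{freq}
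\end{equation}

\subsection{The binding energy}

The light star has radius $R=(3m/4\pi\rho_0)^{1/3}$. Its compactness and its central compression are $O(q^{2/3})$, and its size relative to the orbital radius $r$ is $O(q^{1/3})$. At leading order it is a homogeneous Newtonian body on a circular Schwarzschild geodesic, with $r=M/x$.

The tidal tensor along the radial, azimuthal and vertical directions is \cite{Fish73}
\begin{equation}
\Omega^2\,{\rm diag}(-1-\beta,\,1,\,\beta),\qquad\beta=\frac1{1-3x}.
\end{equation}
These axes turn relative to gyroscopes at the rate $\Omega$ per unit proper time. In such a field an ellipsoid with semi-axes $a_i$, $a_1a_2a_3=R^3$, solves the fluid equations exactly \cite{Shib96}. We put
\[
X=\frac{a_2^2}{a_1^2},\quad Y=\frac{a_3^2}{a_1^2},\quad\epsilon=\frac{1-X}{1+X},\quad\lambda=\frac{\Omega^2}{\pi\rho_0}.
\]
The irrotational velocity is $\epsilon\Omega(x_2,x_1,0)$. The enthalpy is proportional to $1-\sum x_i^2/a_i^2$, so $\chi=\sqrt Y$.

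Let $W$ be the self-gravitational energy and $W_0$ its value for the sphere. Adding the tidal energy and subtracting the kinetic energy gives minus the internal Lagrangian,
\begin{align}
{\cal F}&=W-W_0-\tfrac1{10}m\Omega^2T,\label{calF}\\
T&=a_1^2\Big[1-X+\beta(1-Y)+\frac{(1-X)^2}{1+X}\Big].\nonumber
\end{align}
It is of order $mq^{2/3}$.

Per unit coordinate time, the Lagrangian of the light star is $-(1-2M/r-\Omega^2r^2)^{1/2}(m+{\cal F})$. It is stationary in $r$ and in the shape at fixed $\Omega$. The tidal shift of $r$ therefore enters only at second order, and
\begin{equation}
E-\Omega J=M+\sqrt{1-3x}\,(m+{\cal F}).
\end{equation}
This is the argument used for linear tides in Ref.~\cite{BDF12}. The first law gives $J=-\partial_\Omega(E-\Omega J)$ at fixed shape. Since $\Omega\,\partial_\Omega\beta=2x\beta^2$, we obtain
\begin{align}
E&=M+mE_0+E_1,\qquad E_0=\frac{1-2x}{\sqrt{1-3x}},\label{energy}\\
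E_1&={\cal F}E_0+\tfrac15m\Omega^2\sqrt{1-3x}\left[T+x\beta^2a_1^2(1-Y)\right].\nonumber
\end{align}

As a check, for a weak tide ${\cal F}=-\frac18R^5{\cal E}_{ij}{\cal E}^{ij}$. In the Newtonian limit this gives $E_1=\frac94R^5\Omega^4$, the known result for the Love number $k_2=3/4$.

The omitted terms are of two kinds. The self-force and the tide on the companion add $O(mq)$ terms that depend on $\Omega$ alone. Shape-dependent terms start at $O(mq^{4/3})$. This is because the octupolar and gravitomagnetic tides, of relative size $q^{1/3}$, are odd under inversion through the stellar centre and contribute only at second order.

We treat these terms as smooth along the sequence. This is the usual quasi-equilibrium assumption that no higher oscillation mode is in resonance, and we do not prove it. The Newtonian sequences of Ref.~\cite{UE98} support it: down to $q=0.1$ their turning points differ from the ellipsoidal ones by a few percent.

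\subsection{The sequence of equilibria}

With $(\alpha_1,\alpha_2,\alpha_3)=(1,X,Y)$, the index symbols \cite{EFE} are
\[
B_{ij}=\int_0^\infty\frac{\sqrt{XY}\,u\,du}{(\alpha_i+u)(\alpha_j+u)\prod_l(\alpha_l+u)^{1/2}} .
\]
Making ${\cal F}$ stationary at fixed volume gives
\begin{align}
2(1-X)B_{12}&=\lambda K_2,\label{q2}\\
2(1-Y)B_{13}&=\lambda K_3,\label{q3}\\
Y(2B_{23}+\lambda\beta)&=X\left[2B_{23}+\lambda(1+\epsilon)^2\right],\label{q4}
\end{align}
where
\[
K_2=2+\beta+2\epsilon(1-\epsilon),\quad K_3=2+\beta+\beta Y-(1-\epsilon)^2 .
\]
Any two of these equations imply the third. Note that $\beta$ increases with $\lambda$, because $x^3=\pi\rho_0M^2\lambda$.

We need the logarithmic derivatives of $B_{12}$ and $B_{23}$ with respect to $X$ and $Y$. We call them $b_X,b_Y$ and $d_X,d_Y$. Let $\sigma_l\in(0,1)$ be the mean of $\alpha_l/(\alpha_l+u)$, weighted by the integrand in question. Differentiation, and homogeneity in the $\alpha_l$, give for $B_{12}$
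\begin{equation}
b_X=\tfrac{1-3\sigma_2}2,\quad b_Y=\tfrac{1-\sigma_3}2,\quad3\sigma_1+3\sigma_2+\sigma_3=3 .\label{bs}
\end{equation}
In the same way, for $B_{23}$,
\begin{equation}
-1<d_X,d_Y<\tfrac12,\qquad-\tfrac12<d_X+d_Y<0 .\label{ds}
\end{equation}
We also define
\[
w_1=\frac{\lambda\beta}{2B_{23}+\lambda\beta},\quad w_2=\frac{\lambda(1+\epsilon)^2}{2B_{23}+\lambda(1+\epsilon)^2},
\]
and $\delta=w_2-w_1$. With $n=(1+\epsilon)/\sqrt\beta<2$, the quantity $\delta$ has the sign of $n-1$, and $|\delta|\le|n-1|/(n+1)$. In particular $-1<\delta<1/3$.

\emph{Existence and uniqueness.} Fix $0<X<1$. For each $Y>0$, Eq.~(\ref{q2}) determines $\lambda$, and $l=\partial\ln\lambda/\partial\ln Y$ lies in $(0,1/2)$. The logarithm of the ratio of the two sides of Eq.~(\ref{q4}) then has a derivative in $\ln Y$ of at least
\[
1-\delta(l-d_Y)>\tfrac12 .
\]
It therefore has exactly one zero, which is simple. This defines a smooth curve $Y(X)$, $\lambda(X)$. On it $Y<4X$ by Eq.~(\ref{q4}), and $Y<1$ by Eq.~(\ref{q3}).

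\emph{An upper bound.} Let ${\cal J}(Z)=2(1-Z)B_{12}$ at $X=Y=Z$. Explicitly, with $s=\sqrt{1-Z}$,
\begin{equation}
{\cal J}(Z)=\frac{2Z(2+Z)}{s^3}\,({\rm artanh}\,s-s)-2Z .
\end{equation}
Each integrand of $B_{ij}$ is log-concave in $(\ln u,\ln X,\ln Y)$. By Pr\'ekopa's theorem \cite{Pre73}, an integral of a log-concave function over one variable is log-concave in the others. So $\ln B_{ij}$ is concave in $(\ln X,\ln Y)$, and $\ln{\cal J}$ is concave in $\ln Z$.

The values of ${\cal J}$ at $Z=0.25$, $0.26$ and $0.27$ are $0.28104$, $0.28124$ and $0.28117$. Its single maximum therefore lies near $Z=0.26$ and is below $0.2814$.

The symbol $B_{12}$ increases with $Y$, and $B_{13}$ increases with $X$. If $Y\le X$ we use Eq.~(\ref{q2}). If $Y\ge X$ we use Eq.~(\ref{q3}) and $(1-\epsilon)^2\le X$. In both cases
\begin{equation}
(2+\beta)\lambda\le{\cal J}(\max\{X,Y\})<0.2814 .\label{up}
\end{equation}
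Thus $\lambda\to0$ at both ends of the curve.

If $\beta\ge16/9$, then $x^3\ge(7/48)^3>0.0031$, whereas (\ref{cond}) and (\ref{up}) give $x^3<0.0030$. Hence $\beta<16/9$ and $x<1/6$ along the whole curve. For a companion of the same matter, (\ref{up}) also gives $r>2.4R_2$, so the stars do not touch.

\subsection{The Roche limit and the turning point}

A prime now denotes $d/d\ln X$, so that $\epsilon'=-(1-\epsilon^2)/2$. Let $y=d\ln Y/d\ln X$. At a stationary point of $\lambda$, Eqs.~(\ref{q4}) and (\ref{q2}) give
\begin{align}
y&=1-\frac{\delta(d_X+d_Y)+w_2(1-\epsilon)}{1+\delta d_Y},\label{y}\\
\frac X{1-X}&=b_X+b_Yy+\frac{(1-2\epsilon)(1-\epsilon^2)}{K_2}.\label{stat}
\end{align}

Suppose first that $X\ge1/2$. Then $3/4\le n\le4/3$, so $|\delta|\le1/7$ and $y\le13/12$. In Eq.~(\ref{bs}) we have $\sigma_3\le\sigma_1\le2\sigma_2$, so $\sigma_2\ge3/11$ and $b_X\le1/11$. The right side of Eq.~(\ref{stat}) is then at most $\frac1{11}+\frac{13}{24}+\frac13<1$. The left side is at least one, a contradiction.

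Every stationary point therefore has $X<1/2$. There $(1+\epsilon)^2>16/9>\beta$, so $Y>X$ and $\delta>0$. From $B_{23}>B_{12}$ and Eq.~(\ref{q2}) we get $w_2<2\epsilon(1+\epsilon)/3$. Eq.~(\ref{y}) now gives
\begin{equation}
y>1-\epsilon(1-\epsilon^2)>3/5 .\label{ylow}
\end{equation}

To find the sign of $\lambda''$, write Eqs.~(\ref{q2}) and (\ref{q3}) as $G_2=G_3=0$. Each $G_i$ is the logarithm of the left side over the right side, and decreases with $\lambda$. Let $Q_i$ be its second derivative in $(\ln X,\ln Y)$ along the direction $(1,y)$, at fixed $\lambda$. At the stationary point
\[
Q_i+y'\,\partial_{\ln Y}G_i+\lambda''\,\partial_\lambda G_i=0 .
\]
We have $\partial_{\ln Y}G_2=b_Y>0$. We also have $\partial_{\ln X}G_3>0$, so stationarity and $y>0$ imply $\partial_{\ln Y}G_3<0$. Eliminating $y'$ shows that $\lambda''$ is a positive combination of $Q_2$ and $Q_3$.

The terms $\ln B_{ij}$ contribute nonpositively to $Q_i$. For the other terms we use $K_i\ge3$ and the unit $A=X/(1-X)^2=(1-\epsilon^2)/4\epsilon^2$. Since $K_2'=-(1-2\epsilon)(1-\epsilon^2)$,
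\begin{align*}
\frac{Q_2}A&\le-1+\frac{4\epsilon^2(1+\epsilon-3\epsilon^2)}{K_2}+\frac{4\epsilon^2(1-2\epsilon)^2(1-\epsilon^2)}{K_2^2}\\
&<-1+0.27+0.12<0 .
\end{align*}
For $Q_3$ we have $K_3'=\beta Yy-(1-\epsilon)(1-\epsilon^2)$, whose square is at most the sum of the squares of its two terms. The terms containing $\beta Y$ then contribute nonpositively, because $\beta Y\le K_3$. Using $Y>X$ we obtain
\begin{align*}
\frac{Q_3}A&\le-y^2+\tfrac23\epsilon^2(1-\epsilon)(1+3\epsilon)+\tfrac49\epsilon^2(1-\epsilon)^2(1-\epsilon^2)\\
&<-0.36+0.31+0.03<0 .
\end{align*}
So every stationary point is a nondegenerate maximum, and there is exactly one. This proves (a).

Let $X_R$ be its location. Along the sequence,
\begin{equation}
E'=m\frac{dE_0}{d\Omega}\,\Omega'+E_1' .
\end{equation}
Here $dE_0/d\Omega<0$, because $x<1/6$. Away from $X_R$ the first term dominates, so $E$ falls as $X$ decreases from one towards $X_R$.

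At $X_R$ the first term vanishes, and $x$, $\beta$ and ${\cal F}$ are stationary. By Eq.~(\ref{ylow}), $X$ and $Y$ decrease together. Hence $a_1^2=R^2(XY)^{-1/3}$, $T$ and $a_1^2(1-Y)$ all grow as $X$ decreases. Eq.~(\ref{energy}) then shows that $E_1'<0$: the energy is already rising at the Roche limit.

Near $X_R$ the derivative $E'$ thus has one zero, a minimum of $E$, at
\begin{equation}
\ln\frac X{X_R}\simeq\frac{|E_1'|}{m\,\Omega''\,dE_0/d\Omega}>0 .
\end{equation}
This distance is $O(q^{2/3})$, so the frequency gap is $O(q^{4/3})$. This proves (b).

Smooth higher-order terms do not alter the order of the two events. They displace the curve and its nondegenerate maximum by $O(q^{2/3})$. The same calculation then applies about the displaced maximum.

For (c), note that $3\zeta=(2+\beta)\lambda$ increases with $\lambda$. Eq.~(\ref{up}) gives $\zeta<0.0938$. At $X=1/4$ we have $Y>X$ and $2\epsilon(1-\epsilon)=0.48$. Eq.~(\ref{q2}) there gives $\zeta>{\cal J}(1/4)/3.48>0.0807$, and the value at the maximum is no smaller.

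Finally, Eq.~(\ref{up}) at $X_R$ gives ${\cal J}(Y)>0.242$, while ${\cal J}(1/9)=0.237$. So $Y>1/9$ and $\chi>1/3$. These inequalities are strict and persist at the ISCO for small $q$. This completes the proof.

\subsection{The impact of the EOS and of the companion mass}

The EOS enters Eq.~(\ref{freq}) only through $\rho_0$. The mass of the light star and the stiffness $a$ drop out as $q\to0$. In this limit a measurement of $M$ and of the ISCO frequency gives $\rho_0$ to within $8\%$.

The known numerical Roche limit at $r=6M$ is $\lambda=0.06364$ \cite{Shib96,SS24}. It corresponds to $\zeta=0.0849$, inside our interval.

Table~\ref{tab} compares Eq.~(\ref{freq}) with the equal-mass results. The frequency is lower by about $40\%$. Both of our bounds decrease with $M$, whereas the equal-mass frequency increases with mass \cite{GL08}.

Ref.~\cite{GL08} suggested that a lighter companion could be tidally disrupted below 1 kHz. For the MIT bag models we confirm the low frequency. The quasi-equilibrium sequence nevertheless ends by an orbital instability, which sets in just before the Roche limit.

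\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
EOS & $\rho_0$ & $f_{\rm GW}$, $q=1$ & $f_{\rm GW}$, $q\to0$\\
\hline
SQSB40 & 3.056 & 1134 & 690--760\\
SQSB60 & 4.279 & 1390 & 820--890\\
SQSB56 & 4.500 & 1467 & 840--910\\
DSQS & 11.53 & $>2050$ & 1320--1430\\
\hline
\end{tabular}
\caption{GW frequency at the ISCO, in Hz, for a companion of $1.35M_\odot$. The density is in units of $10^{14}\,{\rm g/cm^3}$. The second and third columns are from Ref.~\cite{GL08}. The last column is Eq.~(\ref{freq}), rounded outwards.}
\label{tab}
\end{table}

\section{Summary}

We have examined the end of inspiral of irrotational strange stars without assuming conformal flatness or equal masses. We find that:

i) in a regular family, $\chi\ge c\exp(-C{\cal K}/\rho_0)$ for every mass ratio, companion and self-bound EOS. Mass shedding of a strange star requires a curvature singularity. For a neutron star the tidal field stays finite at a cusp.

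ii) at small mass ratio the energy is given by Eq.~(\ref{energy}), with no expansion in the deformation or in $M/r$. In the absence of higher-mode resonances the ISCO is an orbital instability. It occurs before the Roche limit, on a smooth star with $\chi>1/3$.

iii) the frequency of this ISCO obeys Eq.~(\ref{freq}). The lower limit of 1.1 kHz found for equal masses does not extend to small mass ratios.

An analytic proof of the turning point at comparable masses remains open. A first step would be the $O(q^{2/3})$ correction to Eq.~(\ref{freq}), which requires the octupolar response of the ellipsoid.

\end{document}
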